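# A four-dimensional symplectic quotient with no star product

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that singular symplectic quotients need not admit a deformation quantization. We construct a linear symplectic quotient, homeomorphic to ℝ⁴ and with one singular point, whose Poisson algebra has no associative deformation even modulo ħ³. Both the dimension and the order are the lowest possible. The same example disproves a conjecture of Herbig, Schwarz and Seaton on symplectic singularities and a conjecture of Herbig and Seaton on Hilbert series. In the positive direction, we prove that the polynomial algebra of a linear symplectic quotient can be quantized whenever it is normal.

## 1. Introduction

Let a compact Lie group K act on a symplectic manifold M with equivariant moment map J. Put Z = J⁻¹(0) and M₀ = Z/K. By Sjamaar and Lerman [SL], M₀ is a stratified symplectic space, and

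$$C^\infty(M_0)=C^\infty(M)^K|_Z$$

is a Poisson algebra whose bracket is the symplectic one on each stratum. If M = V is a unitary representation with its quadratic moment map, let B(V) ⊂ C^∞(V₀) be the graded Poisson subalgebra of restrictions of invariant polynomials on the real vector space V. All functions are complex valued.

Kowalzig, Neumaier and Pflaum [KNP] ask whether stratified symplectic spaces admit star products, and they single out the spaces M₀ as the case to settle first.

### Previous results

- For regular reduction, star products were constructed in [Fe, BHW, KNP], and Reichert [Re] computed their characteristic classes.
- Pflaum [Pf] proved existence for symplectic orbifolds.
- The strongest general result is due to Bordemann, Herbig and Pflaum [BHP]. For connected K, a star product exists if the Koszul complex of J resolves C^∞(Z). See [HIP, PRS] for applications. Herbig and Schwarz [HSc] showed that this hypothesis holds exactly when every slice representation is 1-large.
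- Pflaum, Posthuma and Tang [PPT] quantized the larger algebra of Whitney functions and recorded the problem for C^∞(M₀) as open.
- Mathieu [Ma] found abstract Poisson algebras that cannot be quantized. To my knowledge, no such example was known among reduced phase spaces.

### New results

Put Λ = ℂ[ħ]/(ħ³). A *second-order deformation* of a Poisson algebra C is an associative Λ-bilinear product on C⊗Λ of the form

$$f\star g=fg+\hbar C_1(f,g)+\hbar^2C_2(f,g),\qquad C_1(f,g)-C_1(g,f)=\{f,g\}.$$

The Cᵢ are arbitrary bilinear maps. We assume no continuity, locality or invariance. Such a deformation automatically has a unit, and a constant factor in the bracket can be absorbed into ħ. Every star product truncates to a second-order deformation.

**Theorem A.** *The group K = SU(2)×SU(3)×U(1)² has a unitary representation V of dimension 23 with the following properties.*

1. *V₀ is homeomorphic to ℝ⁴, and V₀∖{0} is symplectomorphic to the standard ℝ⁴∖{0}.*
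2. *Neither C^∞(V₀) nor B(V) has a second-order deformation.*
3. *More generally, C^∞(M₀) has no second-order deformation whenever J⁻¹(0) contains a fixed point with tangent representation V⊕ℂᵏ, where K acts trivially on ℂᵏ.*

*In particular, in every even dimension at least 4 there is a compact reduced phase space with no star product. It can be obtained by reducing a projective space at zero, or by reducing a cotangent bundle with a lifted action at a coadjoint orbit.*

This is optimal in two respects. Deformations modulo ħ² always exist: take C₁ = ½{·,·}. Also, every reduced space of dimension at most 2 has a star product (Remark 4).

Herbig, Schwarz and Seaton [HSS, Conjecture 1.2] conjectured that Spec B(V) always has symplectic singularities and is graded Gorenstein. They proved this for tori, for SU(2), and for 3-large representations. Herbig and Seaton [HSe] conjectured relations for the Hilbert series of B(V). By [HHS], where they are proved for tori, these relations are equivalent to

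$$\mathrm{Hilb}(1/t)=t^{\dim V_0}\,\mathrm{Hilb}(t).$$

**Theorem B.** *For the representation of Theorem A, the ring B(V) is neither normal nor Cohen–Macaulay, and its Hilbert series violates this equation. Both conjectures are false.*

For polynomial observables, non-normality is the only possible source of an obstruction.

**Theorem C.** *Let V be any unitary representation of any compact Lie group. Then B(V) is a domain, and there is a canonical filtered algebra 𝒜 such that gr 𝒜 contains B(V) as a Poisson subalgebra and is contained in the normalization of B(V). In particular, B(V) has a star product if it is normal.*

Theorem C needs no hypothesis on the moment map. The algebra 𝒜 consists of the invariant differential operators acting on invariant polynomials. It was studied for large representations in [S2] and for polar representations in [BLNS].

## 2. The example

Let L₁, L₂, L₃ be the Hermitian spin operators in a representation of SU(2). Let v₊, v₋ be an orthonormal basis of ℂ² with L₃v_± = ±½v_±. Let H be the spin 2 representation, with orthonormal basis w₂, …, w₋₂ and L₃wₘ = mwₘ. Put

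$$W=H\oplus\mathbb C\varepsilon_1\oplus\mathbb C\varepsilon_2,\qquad V=\mathbb C^2\oplus\mathrm{Hom}(\mathbb C^3,W),$$

where SU(2) fixes the unit vectors ε₁ and ε₂. Write X₀, X₁, X₂ for the components of X ∈ Hom(ℂ³,W) in the three summands of W. Let d(q) multiply ε₂ by q⁶ and fix H⊕ℂε₁. An element (a,g,p,q) of K acts by

$$(v,X)\mapsto\big(p^{-1}av,\ \ p^2q^{-1}d(q)\,aXg^{-1}\big).$$

Thus Z consists of the pairs (v,X) such that, for some s ≥ 0 and for j = 1, 2, 3,

$$X^*X=s\cdot 1,\quad |v|^2=2|X|^2,\quad 6|X_2|^2=|X|^2,\quad v^*L_jv+\mathrm{tr}(X^*L_jX)=0. \tag{1}$$

The weights are chosen to force equality in Ky Fan's inequality for the sum of the three largest eigenvalues of L₃.

For z = (z₀,z₁) ∈ ℂ² and r = |z|, define the following point of V, where X is given by its columns:

$$\iota(z)=\Big(\sqrt{12}\,r\,v_-,\ \big(\sqrt2\,r\,w_2,\ \ \sqrt2\,r\,w_1,\ \ z_0w_0+z_1\varepsilon_1+r\varepsilon_2\big)\Big).$$

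**Lemma 1.** *The map ι induces a homeomorphism ℂ² → V₀ that is a symplectomorphism away from the origin.*

*Proof.* The point ι(z) satisfies (1) with s = 2r². For j = 1, 2, both terms of the last equation vanish because vv* and XX* commute with L₃.

Conversely, let (v,X) be a nonzero point of Z. Then s > 0 and |v|² = 6s. Using SU(2), arrange that v = √(6s) v₋. The operator Π = XX*/s is an orthogonal projection of rank 3, and (1) gives

$$3=\mathrm{tr}(\Pi L_3)=\sum_m m\,|\Pi w_m|^2 .$$

Hence Π fixes w₂ and w₁ and kills w₋₁ and w₋₂. Using SU(3), we may therefore arrange that X = (√s w₂, √s w₁, ζ), where ζ ∈ span(w₀,ε₁,ε₂) and |ζ|² = s. By (1), the ε₂-coordinate of ζ has squared modulus s/2. The element (1, diag(q⁻¹,q⁻¹,q²), 1, q) changes only ζ, replacing it by q⁻³d(q)ζ. So we can make that coordinate positive, and the point becomes ι(z).

Suppose that (a,g,p,q) sends ι(z) to ι(z′), with z ≠ 0. Then |z| = |z′| and av₋ = pv₋, so awₘ = p⁻²ᵐwₘ. The first two columns and det g = 1 force g = diag(p⁻²q⁻¹, q⁻¹, p²q²). The third column gives ζ′ = q⁻³d(q)ζ. Comparing ε₂-coordinates gives q³ = 1, so z′ = z.

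The induced map is thus a proper continuous bijection. The stabilizer just computed does not depend on z ≠ 0, so V₀∖{0} is a single stratum. All coordinates of ι(z) other than z₀ and z₁ are real, so ι pulls the symplectic form of V back to the standard form. The induced map is therefore a bijective symplectic immersion onto this stratum. ∎

This proves Theorem A(1). From now on we regard B = B(V) as an algebra of functions on ℂ², and we scale the bracket so that {zⱼ, z̄ⱼ} = 1. Put

$$x=|z_0|^2,\qquad y=|z_1|^2,\qquad e=z_0\bar z_1,\qquad \nu=(1,-1).$$

For μ ∈ ℤ² write $z^\mu=z_0^{\mu_0}z_1^{\mu_1}$, where a negative power of zⱼ means the corresponding positive power of z̄ⱼ. Define

$$\widetilde B_\mu=\mathbb C[x,y]\;r^{17|\mu_0+\mu_1|}z^\mu,\qquad \widetilde B=\bigoplus_\mu\widetilde B_\mu .$$

Since r² = x+y, this is an algebra. We call μ the *weight*.

**Lemma 2.** *We have $B=\bigoplus_\mu B_\mu$, where $B_\mu=\widetilde B_\mu$ for μ ≠ ±ν, and*

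$$B_\nu=(y,x^2)\,e,\qquad B_{-\nu}=(y,x^2)\,\bar e .$$

*Thus $\widetilde B=B\oplus\mathrm{span}(e,\ xe,\ \bar e,\ x\bar e)$.*

*Proof. Upper bound.* The image of ι lies in the linear subspace of points

$$\big(t_0v_-,\ (t_1w_2,\ t_2w_1,\ z_0w_0+z_1\varepsilon_1+t_3\varepsilon_2)\big).$$

On this subspace an invariant is a sum of monomials fixed by the maximal torus of K. The *charge* of a monomial in a variable is its degree in that variable minus its degree in the conjugate variable. Let nⱼ and μⱼ be the charges in tⱼ and zⱼ, and put m = μ₀+μ₁. Invariance gives

$$n_1=n_2=m+n_3,\qquad n_0=6n_1,\qquad 6n_3=3n_1 .$$

Hence (n₀,n₁,n₂,n₃) = (12m, 2m, 2m, m). Each tⱼ becomes a multiple of r under ι, so the monomial pulls back into $\widetilde B_\mu$.

The invariants are spanned by those that are homogeneous separately in v, X₀, X₁, X₂ and their conjugates. For such an invariant, the charges in X₁ and X₂ equal μ₁ and m, so they determine μ. Therefore $B=\bigoplus B_\mu$ with $B_\mu\subset\widetilde B_\mu$.

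*Lower bound.* The algebra B contains y = |X₁|² and x+y = |v|²/12.

Spin 2 occurs exactly once in End H. Let Θ: H → End H be the equivariant map with Θ(w₀) = L₃²−2. The covariant Y = Θ(X₀X₁*) takes the value e·diag(2,−1,−2,−1,2) at ι(z). With ℓ = Σⱼ(v*Lⱼv)Lⱼ ∈ End H, we obtain the invariants

$$\mathrm{tr}\,Y^2=14e^2,\qquad \mathrm{tr}\,Y^3=6e^3,\qquad \mathrm{tr}(Y\ell^2)=504\,(x+y)^2e,$$

$$\mathrm{tr}(X_0^*YX_0)=(4r^2-2r^2-2x)\,e=2ye. \tag{2}$$

Together with their conjugates, these produce all the claimed elements with m = 0.

The vectors w₂∧w₁∧w₀, w₂∧w₁∧ε₁ and w₂∧w₁∧ε₂ are orthogonal highest weight vectors of spin 3 in ∧³W. Project ∧³X to each of the three submodules they generate, and apply the invariant bilinear pairing with v⁶ ∈ S⁶ℂ². This gives polynomials F₀, F₁, F₂. They are invariant under the first three factors of K and have weights −3, −3, 3 under the last. They pull back to nonzero multiples of r⁸z₀, r⁸z₁ and r⁹.

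Hence B contains fᵢ = r¹⁷zᵢ, a multiple of FᵢF₂, for i = 0, 1. It also contains {f₁,e²} = 2f₀e and {f₀,ē²} = 2f₁ē. For m > 0, the generator of $\widetilde B_\mu$ is one of $f_0^if_1^{m-i}$, $f_0^me^j$ and $f_1^m\bar e^j$, so it lies in B. Conjugation handles m < 0.

*The missing elements.* It remains to show that the part of $B_\nu$ of degree at most 4 is ℂye. A separately homogeneous invariant whose restriction is nonzero of weight ν has charges 0, 1, −1, 0 in v, X₀, X₁, X₂.

In degree 2 it would be bilinear in X₀ and X̄₁. This is impossible because H has no SU(2)-invariants.

In degree 4 its type is X₀X̄₁ times one of vv̄, X₁X̄₁, X₂X̄₂, X₀X̄₀. The first three contain only spins 0 and 1, so they give no invariant. In the last case, the first fundamental theorem for SU(3) shows that the invariant is a linear function of

$$X_0X_1^*\otimes X_0X_0^*\in H\otimes\mathrm{End}\,H .$$

By averaging, this linear function can be taken SU(2)-invariant. It is then unique up to a scalar, so the invariant is a multiple of (2). ∎

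**Proof of Theorem B.** The element e = (ye)/y lies in the fraction field of B and satisfies e² ∈ B, but e ∉ B. So B is not normal.

The B-module $\widetilde B$ is torsion free, and $\widetilde B/B$ is nonzero of finite length. Hence B has depth 1 at the origin. Its dimension is 4, so it is not Cohen–Macaulay.

Finally, Lemma 2 gives

$$\mathrm{Hilb}_B(t)=\frac1{(1-t^2)^2}\sum_{\mu\in\mathbb Z^2}t^{|\mu_0|+|\mu_1|+17|\mu_0+\mu_1|}\;-\;2t^2-2t^4 .$$

The lines μ₀ = 0, μ₁ = 0 and μ₀+μ₁ = 0 divide the plane into six unimodular cones. So the lattice sum equals 1 plus finitely many products of functions tⁿ/(1−tⁿ), and as a rational function it is bounded at t = ∞. Thus $\mathrm{Hilb}_B$ has a pole at ∞. The conjectured equation would force a zero there. ∎

## 3. The obstruction

Let R be ℂ[x,y,u₁,…,uₖ] or ℂ[[x,y,u₁,…,uₖ]], with k ≥ 0. Put I = (y,x²) ⊂ R. Consider the graded domain P = ⊕ₙPₙ, n ∈ ℤ, with eē = xy and

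$$P_0=R,\qquad P_1=Ie,\qquad P_{-1}=I\bar e,\qquad P_n=Re^n,\quad P_{-n}=R\bar e^{\,n}\quad(n\ge2).$$

It carries the Poisson bracket of Section 2, with the uⱼ central. In particular {R,R} = 0, and for f ∈ R,

$$\{e,f\}=(\partial f)\,e,\qquad \partial=\partial_x-\partial_y .$$

**Proposition 3.** *The algebra P has no second-order deformation in which C₁ and C₂ preserve the grading.*

We use the following elementary fact, which is proved by lifting a basis of a complement of the image.

**(F)** A map of free Λ-modules that is injective modulo ħ is injective and has free cokernel.

The bookkeeping in Steps 2 and 3 is that of generalized Weyl algebras [Ba].

*Proof.* Suppose that A = ⊕Aₙ is such a deformation. For n ≠ ±1, any lift of the generator of Pₙ freely generates Aₙ, both as a left and as a right A₀-module.

**Step 1. We may assume that A₀ is commutative.**

On A₀ we have [f,g] = ħ²π(f,g), where π is an antisymmetric biderivation of R. It is determined by its values on the variables. This also holds for power series, since every derivation is continuous in the adic topology.

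Let N be the product of lifts of e² and ē². Then NA₀ = A₀N, so [N,f] = bN for some b ∈ A₀. The reduction x²y² of N is not a zero divisor, so b ∈ ħ²A₀. Hence x²y² divides π(x²y²,f). By the Leibniz rule,

$$x\mid\pi(x,f),\qquad y\mid\pi(y,f)\qquad\text{for all }f\in R.$$

So π is an R-linear combination of wedge products of $x\partial_x$, $y\partial_y$ and the $\partial_{u_j}$. These extend to derivations of P of degree zero, namely $z_0\partial_{z_0}$, $z_1\partial_{z_1}$ and $\partial_{u_j}$. Here we use that I is a monomial ideal in x and y.

Thus π extends to an antisymmetric biderivation π̃ of P of degree zero. A biderivation is a Hochschild cocycle, so replacing C₂ by C₂−½π̃ preserves associativity modulo ħ³. After this replacement A₀ is commutative.

**Step 2. Reconstructing e and ē.**

Every b ∈ A satisfies (ad b)³ = 0, so its powers satisfy the Ore conditions. By (F), b is not a zero divisor if its reduction is nonzero. We may therefore invert lifts of x and y in A₀. This gives graded Λ-free algebras

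$$A\subset A_x,\,A_y\subset A_{xy}.$$

In $A_x$ every lift of a power of x is invertible, and similarly for y.

Choose lifts a, b ∈ A₁ of ye and x²e. They generate A₁ as a left A₀-module. The relation x²·(ye) = y·(x²e) holds modulo ħA₁ = ħ(A₀a+A₀b). So it lifts to a relation

$$\beta a=\alpha b,\qquad \alpha,\beta\in A_0,\qquad \alpha\equiv y,\quad \beta\equiv x^2\pmod\hbar .$$

Set E = α⁻¹a = β⁻¹b. Then E lies in $A_x\cap A_y$, it reduces to e, and

$$A_1=\mathfrak J E,\qquad \mathfrak J=(\alpha,\beta)\subset A_0 .$$

In the same way we obtain $\bar E\in A_x\cap A_y$ reducing to ē, with

$$A_{-1}=\mathfrak J'\bar E,\qquad \mathfrak J'=(\alpha',\beta'),\qquad \alpha'\equiv y,\quad \beta'\equiv x^2\pmod\hbar .$$

Applying (F) twice shows that αⁿ, βⁿ is a regular sequence in A₀ for every n ≥ 1, with Λ-free quotient. The same holds for α′, β′. This has two consequences. First,

$$\hbar^2f\in\mathfrak J\ \text{ or }\ \hbar^2f\in\mathfrak J'\quad\Longrightarrow\quad (f\bmod\hbar)\in I. \tag{3}$$

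Second, A₀[α⁻¹] ∩ A₀[β⁻¹] = A₀. Hence $A_x\cap A_y$ agrees with A in every degree n ≠ ±1. In particular

$$E^2\in A_2,\qquad \bar E^2\in A_{-2},\qquad c:=E\bar E\in A_0 .$$

The element E is invertible in $A_{xy}$, because EĒ and ĒE both reduce to xy. For f ∈ A₀ put σ(f) = EfE⁻¹. The degree one parts of $A_y$ and $A_x$ are A₀[α⁻¹]E and A₀[β⁻¹]E, and both contain Ef. Therefore σ(f) ∈ A₀. Since the commutator induces the Poisson bracket, σ is an automorphism of A₀ satisfying

$$f_i:=\sigma^i(f)\equiv f+i\hbar\,\partial f\pmod{\hbar^2}\qquad(i\in\mathbb Z). \tag{4}$$

**Step 3. Four products.**

The elements αE, α′Ē, E² and Ē² all belong to A. Using Ē = E⁻¹c, we compute

$$E^2\cdot\alpha'\bar E=\alpha'_2c_1E,\qquad \alpha'\bar E\cdot E^2=\alpha'c_{-1}E,$$

$$\bar E^2\cdot\alpha E=\alpha_{-2}c_{-2}\bar E,\qquad \alpha E\cdot\bar E^2=\alpha c\,\bar E .$$

Consequently

$$\alpha'_2c_1,\ \ \alpha'c_{-1}\in\mathfrak J,\qquad\qquad \alpha_{-2}c_{-2},\ \ \alpha c\in\mathfrak J'. \tag{5}$$

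Choose a lift ξ ∈ A₀ of x, and write α′ = α+ħγ and c = ξα+ħθ. Note that ∂y = −1 and ∂(xy) = y−x. So (4) gives

$$\alpha'_i\equiv\hbar(\gamma-i),\qquad c_j\equiv\hbar(\theta-jx)\qquad\text{modulo }(\alpha,\hbar^2),$$

$$\alpha_i\equiv-\hbar(\gamma+i),\qquad c_j\equiv\hbar(\theta-\gamma x-jx)\qquad\text{modulo }(\alpha',\hbar^2).$$

Insert these into (5). Since ħ³ = 0, the omitted terms do not contribute. Now apply (3), and map R/I to ℂ[x]/(x²) by setting all uⱼ = 0. In ℂ[x]/(x²) we obtain

$$(\gamma-2)(\theta-x)=0,\qquad \gamma(\theta+x)=0,$$

$$(\gamma-2)(\theta-\gamma x+2x)=0,\qquad \gamma(\theta-\gamma x)=0 .$$

Suppose that γ(0) = 0. Then γ−2 is a unit and γx = 0. The first and third equations give θ = x and θ = −2x, a contradiction.

Suppose that γ(0) ≠ 0. The second and fourth equations give θ = −x = γx, so γ(0) = −1. Then γ−2 is a unit, and the first equation gives θ = x. This is again a contradiction. ∎

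## 4. Proof of Theorem A

In this section let B denote B(V⊕ℂᵏ). It is the tensor product of B(V) with the polynomials in new coordinates z₂, …, zₖ₊₁ and their conjugates. Let B̂ be the product of its homogeneous components. Let M be as in part (3), with fixed point o, and put C = C^∞(M₀).

**Step 1. A second-order deformation of C induces one of B̂.**

By the equivariant Darboux theorem, a neighbourhood of o is a ball in V⊕ℂᵏ with its quadratic moment map. There Z is a cone, so if a smooth function vanishes on Z, so does each homogeneous term of its Taylor series. Taylor expansion therefore defines a Poisson homomorphism τ: C → B̂. It is surjective by Borel's lemma and averaging over K.

Choose an invariant smooth function ρ that equals the squared norm near o and is positive away from o. It is not a zero divisor in C, since o is not isolated in M₀.

We claim that ker τ ⊂ ρⁿC for all n. Let p₁, …, pₗ be homogeneous generators of the ideal of invariant polynomials vanishing on Z. If τ(f) = 0, the Taylor series of a representative of f has the form Σpᵢĝᵢ. Realize the ĝᵢ by invariant smooth functions gᵢ supported near o. Subtracting Σpᵢgᵢ gives a representative of f that is flat at o, hence divisible by ρⁿ. This proves the claim.

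Since B̂ is a complete Noetherian local ring, it follows that

$$\varprojlim C/\rho^nC=\varprojlim\hat B/\tau(\rho)^n\hat B=\hat B .$$

Let A be a second-order deformation of C, and let b ∈ A lift ρ. Since (ad b)³ = 0, we have Abⁿ⁺²A ⊂ bⁿA. Thus $\hat A=\varprojlim A/b^nA$ is an algebra.

Choose a vector space complement U of ρC in C. The map (U⊗Λ)⊕A → A given by (u,a) ↦ u+ba is bijective modulo ħ, hence bijective. Therefore Â = ∏ₙ bⁿ(U⊗Λ). This is Λ-free, with reduction B̂. The map A → Â reduces to the Poisson surjection τ, so Â is a second-order deformation of B̂.

**Step 2. Neither B nor B̂ has a second-order deformation.**

Let 𝔅 be either algebra. For μ ∈ ℤᵏ⁺², let $\mathfrak B_\mu$ be the space of f with {f,|zⱼ|²} = μⱼf for all j. Let $\mathrm{pr}_\mu$ be the projection onto it along the other weights.

Choose h = Σaⱼ|zⱼ|² with the aⱼ linearly independent over ℚ. The operator {·,h} is diagonalizable on each finite-dimensional homogeneous component of B. Hence {·,h} − a·μ is zero on $\mathfrak B_\mu$ and bijective on the kernel of $\mathrm{pr}_\mu$.

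Suppose that A is a second-order deformation of 𝔅, and let ĥ lift h. Then D = ħ⁻¹[·,ĥ] is a derivation of A/ħ²A that lifts {·,h}. Let $N_\mu$ be its generalized eigenspace for the eigenvalue a·μ. Then

$$N_\mu N_{\mu'}\subset N_{\mu+\mu'},\qquad N_\mu\cap\hbar\mathfrak B=\hbar\mathfrak B_\mu .$$

Moreover, $N_\mu$ maps onto $\mathfrak B_\mu$. Indeed, a lift f̃ of $f\in\mathfrak B_\mu$ satisfies (D−a·μ)f̃ = ħg for some g. By changing the lift we can arrange that $g\in\mathfrak B_\mu$, and then (D−a·μ)²f̃ = 0.

Identify A with 𝔅⊗Λ by a linear section that sends each $\mathfrak B_\mu$ into $N_\mu$ modulo ħ². Then C₁ maps $\mathfrak B_\mu\times\mathfrak B_{\mu'}$ into $\mathfrak B_{\mu+\mu'}$. For f and g of weights μ and μ′, put

$$C_2'(f,g)=\mathrm{pr}_{\mu+\mu'}\,C_2(f,g).$$

Associativity at order ħ² reads

$$C_1(C_1(f,g),l)-C_1(f,C_1(g,l))=fC_2(g,l)-C_2(fg,l)+C_2(f,gl)-C_2(f,g)\,l .$$

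Take f, g, l to be weight vectors and project onto their total weight. This gives the same identity with C₂′ in place of C₂. So C₁ and C₂′ define a graded second-order deformation of $\bigoplus_\mu\mathfrak B_\mu$.

Restrict it to the weights in ℤ·(1,−1,0,…,0). By Lemma 2, this subalgebra is P, with uⱼ = |zⱼ₊₁|². This contradicts Proposition 3, and proves parts (2) and (3).

**Step 3. Compact and cotangent examples.**

Part (3) applies to M = ℙ(V⊕ℂᵏ⊕ℂ) at the point [0:0:1]. Its reduced space is compact, of dimension 4+2k.

Now let 𝒰 = U(24+k), with Lie algebra 𝔲, and let Q be its quotient by the image of K. View M as the coadjoint orbit 𝒪 ⊂ 𝔲* of rank one projections. Let 𝔨° ⊂ 𝔲* be the annihilator of the Lie algebra of K. Then $T^*Q=\mathcal U\times_K\mathfrak k^\circ$, and its reduction by 𝒰 at 𝒪 is (𝒪∩𝔨°)/K = M₀.

In both descriptions the smooth functions are the restrictions to 𝒪∩𝔨° of K-invariant smooth functions on 𝔲*. In both, the bracket is induced, up to sign, by the Lie–Poisson bracket. So this cotangent reduction has no star product either. ∎

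**Remark 4 (dimension 2).** A two-dimensional reduced space is locally a linear quotient V′₀ by some compact group K′ [SL]. By [KN], V′₀ is the affine quotient of V′, which is a normal curve with a contracting ℂ*-action. So the holomorphic invariants are generated by one polynomial f, say of degree n.

For a unit vector v in the zero level, the map z ↦ K′·zv identifies ℂ/ℤₙ with V′₀ and preserves the symplectic form. The functions f, f̄ and |·|² pull back to generators of the ℤₙ-invariant polynomials. By [S1], the smooth functions agree as well. The reduced space is therefore a symplectic orbifold, and it has a star product by [Pf].

## 5. Proof of Theorem C

Now let K and V be arbitrary. Put G = K_ℂ. Let π: V → Y = Spec ℂ[V]^G be the affine quotient, with d = dim Y and function field 𝔽. We use two known results.

- By [KN] and [Sj], the minimum ρ of |v|² on each fibre of π is attained exactly on Z, and Z/K → Y is a homeomorphism. It restricts to a diffeomorphism from the open stratum Z°/K onto a smooth, dense, Zariski open subset Y°.
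- If μ is the complex moment map of V⊕V*, then μ⁻¹(0)//G has finitely many symplectic leaves [Lo, §2.3]. Hence its irreducible closed Poisson subvarieties have even dimension.

Let 𝒟 be the algebra of G-invariant polynomial differential operators on V, filtered by order. Then S = gr 𝒟 = ℂ[V⊕V*]^G. Through v ↦ (v,v*), we identify S with the K-invariant polynomials on the real space V. The two brackets agree up to a constant factor. Thus B := B(V) = S/𝔦, where 𝔦 is the ideal of functions vanishing on Z.

Restriction to ℂ[Y] defines a homomorphism φ from 𝒟 to the algebra D(𝔽) of differential operators on 𝔽. Let 𝒜 = φ(𝒟), **filtered by order in D(𝔽)**. We obtain a graded Poisson homomorphism

$$\psi=\mathrm{gr}\,\varphi:\ S\longrightarrow \mathrm{gr}\,\mathcal A\subset \mathrm{gr}\,D(\mathbb F)=\mathrm{Sym}_{\mathbb F}\,\mathrm{Der}\,\mathbb F .$$

The formula for symbols by iterated commutators gives

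$$\psi(p)(df_{\pi(v)})=p\big(v,d(f\circ\pi)_v\big)\qquad\text{for } f\in\mathbb C[Y],\ \pi(v)\in Y^\circ .$$

**(a) The kernel of ψ is 𝔦.**

The function |v|²−ρ(π(v)) is nonnegative and vanishes on Z. So its differential vanishes at each v ∈ Z°, which means that v* is the pullback of the (1,0)-form ∂ρ. Hence

$$p(v,v^*)=\psi(p)(\partial\rho_{\pi(v)})\qquad(v\in Z^\circ).$$

It also follows that the section ∂ρ: Y° → T*Y° pulls the holomorphic symplectic form back to a nonzero multiple of the reduced symplectic form. By nondegeneracy, a real basis of a tangent space of its image is a complex basis of the tangent space of T*Y°. The image is therefore Zariski dense. As Z° is dense in Z, we get ker ψ = 𝔦.

In particular B is a domain and a Poisson subalgebra of gr 𝒜.

**(b) We have 𝔽·B = gr D(𝔽).**

The graded subalgebra 𝔽·B is stable under the operators {f,·} with f ∈ ℂ[Y]. These span all constant derivatives in the fibre variables. A graded subalgebra of a polynomial ring that is stable under all such derivatives is generated by its linear part. So 𝔽·B = Sym U for some 𝔽-subspace U ⊂ Der 𝔽, and dim B = d + dim U.

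Generators of B embed V₀, which has real dimension 2d. Hence dim B ≥ 2d and U = Der 𝔽.

**(c) The two filtrations on 𝒜 agree outside codimension two.**

Put 𝔧 = gr ker φ ⊂ 𝔦 and 𝔞 = {t ∈ S : t𝔦 ⊂ 𝔧}. Both are homogeneous Poisson ideals. We show that the zero set of ψ(𝔞) in Spec B has codimension at least 2.

Let p ∈ 𝔦 have degree n, and let p̂ ∈ 𝒟 be a lift. Then φ(p̂) has order less than n. By (b), its symbol lies in B after multiplication by some nonzero δ ∈ ℂ[Y]. So we can subtract from δp̂ an operator of order less than n and thereby lower the order of the image under φ. After finitely many such steps we reach an element of ker φ with symbol δ′p, where 0 ≠ δ′ ∈ ℂ[Y].

Since 𝔦 is finitely generated, 𝔞 contains a nonzero element of ℂ[Y]. Thus ψ(𝔞) is a nonzero Poisson ideal of B. Now Spec B and the components of the zero set of ψ(𝔞) are irreducible Poisson subvarieties of μ⁻¹(0)//G. They all have even dimension, which proves the claim.

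**(d) Conclusion.**

Let p̂ ∈ 𝒟 have order at most n, with degree n symbol p. Suppose that φ(p̂) has order l ≤ n and symbol g ≠ 0. We claim that

$$\psi(t)^{\,n-l}g\in B$$

for every homogeneous t ∈ 𝔞 with ψ(t) ≠ 0.

We argue by induction on n−l. If n = l, then g = ψ(p). Otherwise p ∈ 𝔦, so tp ∈ 𝔧. For a lift t̂ of t, the operator φ(t̂p̂) is then the image of an operator of order at most n+deg t−1. It has order l+deg t and symbol ψ(t)g. The induction hypothesis now gives the claim.

By (c), g is a rational function on Spec B that is regular outside codimension two. It therefore lies in the normalization of B.

If B is normal, then gr 𝒜 = B. A linear splitting of the filtration then turns the Rees algebra of 𝒜 into a star product on B[[ħ]]. ∎

**What remains open.** Theorem C concerns polynomial observables on linear quotients. I have not proved that normality of all local models gives a star product on C^∞(M₀) for a general M. Also, the cotangent example uses a nonzero coadjoint orbit, so it does not decide the case of cotangent lifts reduced at zero.
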